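\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{voronin}{Voronin's theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Voronin universality for zeta-functions of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

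\begin{document}
\maketitle

\begin{abstract}
We show that the zeta-function $\sum|F(m,n)|^{-s}$ of every irreducible integral binary form $F$ of degree at least three is strongly universal in a strip adjacent to its abscissa of convergence. This settles the Linnik--Ibragimov conjecture for these series. It follows that they have $\gg T$ zeros up to height $T$ in every substrip. We also prove joint universality for dissimilar forms of the same degree.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Voronin's theorem and its extensions}

In 1975 Voronin \cite{Vor} found that the vertical shifts of the Riemann zeta-function come close to every zero-free analytic function. In its modern form \cite{Bagchi,Steuding} his result reads as follows.

\begin{voronin}
Let $K$ be a compact subset of the strip $1/2<\Re(s)<1$ with connected complement. Let $f$ be continuous and zero-free on $K$ and analytic in its interior. Then for every $\varepsilon>0$ the set of $t>0$ with $\max_{s\in K}|\zeta(s+it)-f(s)|<\varepsilon$ has positive lower density.
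\end{voronin}

A function with this property in some strip is called \emph{universal} there. It is \emph{strongly universal} if $f$ is also allowed to have zeros. Linnik and Ibragimov conjectured that a Dirichlet series which continues beyond its half-plane of absolute convergence, with moderate growth, is universal; see \cite[Section 1.6]{Steuding}.\footnote{The conjecture is an informal one, to be decided for each natural class of series. Degenerate examples such as $\sum_k 2^{-ks}$ have to be left out.}

Most of the cases in Matsumoto's survey \cite{Mat} are of two kinds. In the first kind the series is an Euler product, or is assembled from finitely many Euler products. In the second kind its frequencies are linearly independent over $\Q$. Examples are the Hurwitz zeta-function with transcendental parameter, treated by Gonek \cite{Gonek} and Bagchi \cite{Bagchi}, and the series $\sum Q(n)P(n)^{-s}$ of Bayart and Kouroupis \cite{BK}, who assume that the numbers $\log P(n)$ are independent. In both kinds the problem reduces to a sum whose terms can be rotated one at a time.

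\subsection{Zeta-functions of binary forms}

Let $F\in\Z[x,y]$ be a binary form of degree $d$, irreducible over $\Q$. Its zeta-function is
\[
 Z_F(s)=\sum_{(m,n)\in\Z^2\setminus\{0\}}|F(m,n)|^{-s}=\sum_{n=1}^\infty r_F(n)n^{-s}.
\]
For a positive definite quadratic form this is Epstein's zeta-function, a linear combination of Hecke $L$-functions. Voronin \cite{Vor2} used this to find $\gg T$ zeros off the critical line when the class number exceeds one.

From now on $d\geq 3$, so that $r_F(n)$ counts the solutions of a Thue equation. Mahler \cite{Mahler} proved that
\begin{equation}\label{mahler}
 \sum_{n\leq x}r_F(n)=A_Fx^{2/d}+O\bigl(x^{1/(d-1)}\bigr),
\end{equation}
where $A_F$ is the area of the region $|F|\leq1$. Thus $Z_F$ converges for $\Re(s)>2/d$ and continues to $\Re(s)>1/(d-1)$, apart from a simple pole at $s=2/d$. The conjecture of Linnik and Ibragimov therefore applies to it.

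However, $Z_F$ is of neither of the two kinds above. No expression for it in terms of Euler products is known, and the values of $F$ satisfy multiplicative relations of which we have no description. As far as we know, universality has not been proved for any one of these functions.

\subsection{Main results}

Our main theorem covers all these forms.

\begin{thm}\label{TH1}
For every $d\geq3$ there is a number $\sigma_d<2/d$ with the following property. Let $F$ be an irreducible integral binary form of degree $d$. Let $K$ be a compact subset of the strip $\sigma_d<\Re(s)<2/d$ with connected complement, and let $f$ be continuous on $K$ and analytic in its interior. Then for every $\varepsilon>0$
\[
 \liminf_{T\to\infty}\frac1T\meas\Bigl\{t\in[0,T]:\max_{s\in K}|Z_F(s+it)-f(s)|<\varepsilon\Bigr\}>0.
\]
\end{thm}

A value of $\sigma_d$ is given in \eqref{constants}. The strip is very narrow and we have not tried to optimize it. On the other hand there is no restriction on the height of $K$, and $f$ may vanish. The latter is special to $d\geq3$. For $x^2+y^2$ the zeta-function is $4\zeta(s)L(s,\chi_{-4})$, which has too few zeros to the right of the critical line to be strongly universal.

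\begin{cor}\label{COR1}
Let $F$ be as in Theorem \ref{TH1}, let $a\in\C$, and let $\sigma_d\leq\sigma'<\sigma''\leq2/d$. For large $T$ the equation $Z_F(s)=a$ has $\gg T$ solutions with $\sigma'<\Re(s)<\sigma''$ and $0<\Im(s)<T$.
\end{cor}

\begin{proof}
Apply Theorem \ref{TH1} to $f(s)=a+s-s_0$ on a small disc with centre $s_0=(\sigma'+\sigma'')/2$, and use Rouch\'e's theorem.
\end{proof}

We call two forms $F,F'$ \emph{similar} if $F\circ M=cF'$ for some $M\in\GL_2(\Q)$ and $c\in\Q^\times$. Theorem \ref{TH1} is the case $r=1$ of the following joint theorem.

\begin{thm}\label{TH2}
Let $F_1,\dots,F_r$ be irreducible integral binary forms of degree $d\geq3$, no two of them similar. For $1\leq l\leq r$ let $K_l$ and $f_l$ satisfy the conditions of Theorem \ref{TH1}. Then for every $\varepsilon>0$
\[
 \liminf_{T\to\infty}\frac1T\meas\Bigl\{t\in[0,T]:\max_{l}\max_{s\in K_l}|Z_{F_l}(s+it)-f_l(s)|<\varepsilon\Bigr\}>0.
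\]
\end{thm}

For instance we may take the forms $x^3-py^3$ for any finite set of primes $p$. Polynomial targets and Cauchy's formula give functional independence.

\begin{cor}\label{COR2}
Let $F_1,\dots,F_r$ be as in Theorem \ref{TH2}, let $m\geq0$ and let $\sigma_d<\sigma<2/d$. The vectors $\bigl(Z_{F_l}^{(k)}(\sigma+it)\bigr)_{1\leq l\leq r,\,0\leq k\leq m}$, $t\in\R$, are dense in $\C^{r(m+1)}$. Hence the $Z_{F_l}$ and their derivatives satisfy no non-trivial continuous relation.
\end{cor}

The probabilistic framework of the proof is Bagchi's \cite{Bagchi}. The idea of rotating a term by means of a large prime that divides it is due to Cassels \cite{Cassels}, who used it in the half-plane of absolute convergence. Mine \cite{Mine} brought Cassels' lemma to bear on universality, in work on the Hurwitz zeta-function with algebraic parameter. Our large primes are found by Chebyshev's method, as in Greaves \cite{Greaves}. The main new step is Lemma \ref{LEcoset}, which bounds the effect of the rotations on all the other terms of the series.

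\section{Some preliminaries}

\subsection{Notation}

We fix the forms of Theorem \ref{TH2} and put
\begin{equation}\label{constants}
 \eta=\frac1{1000d^2},\qquad A=\frac{2d}{\eta^3},\qquad \delta=\frac{\eta}{4dA},\qquad \sigma_d=\frac{2-\delta/2}{d}.
\end{equation}
We also fix a rectangle
\[
 U=\{s:\sigma_1<\Re(s)<\sigma_2,\ |\Im(s)|<R\},\qquad \sigma_d<\sigma_1<\sigma_2<2/d.
\]
Let $\cH$ be the Hilbert space of analytic functions on $U$ that are square integrable with respect to area, and let $\|\cdot\|$ be its norm. The polynomials are dense in $\cH$. On a compact subset of $U$ the maximum modulus is $\ll\|\cdot\|$. Implied constants may depend on the forms and on $U$.

Let $V_l$ be a copy of $\PP^1(\Q)$, whose points we represent by primitive vectors $v\in\Z^2$ up to sign. Let $V$ be the disjoint union of $V_1,\dots,V_r$. We write $|v|$ for the maximum norm and put
\[
 N(v)=|F_l(v)|\qquad(v\in V_l).
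\]
The \emph{$z$-smooth part} of an integer is its largest divisor with no prime factor above $z$.

Let $\Omega$ be the compact group of characters $X$ of the multiplicative group $\Q_{>0}$, with Haar probability measure. The values $X(p)$ at the primes are independent and uniform on the unit circle. Put
\[
 Z_l(s,X)=\sum_{n=1}^\infty r_{F_l}(n)X(n)n^{-s},\qquad
 Y_l(s,X)=\sum_{v\in V_l}X(N(v))N(v)^{-s}.
\]
From \eqref{mahler} we get $r_{F_l}(n)\ll n^{1/(d-1)}$. Since $2\sigma_1>2/d+1/(d-1)$, this gives
\begin{equation}\label{l2}
 \sum_{n}r_{F_l}(n)^2n^{-2\sigma_1}<\infty.
\end{equation}
So both series converge in $L^2(\Omega;\cH)$. Almost surely
\begin{equation}\label{factor}
 Z_l(s,X)=E(s,X)Y_l(s,X),\qquad E(s,X)=2\prod_p\bigl(1-X(p)^dp^{-ds}\bigr)^{-1}.
\end{equation}
The product converges absolutely and uniformly on $\overline U\times\Omega$.

\subsection{Three known results}

\begin{lem}[Heath-Brown]\label{LEHB}
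\textup{(a)} For $H\geq2$ there are $O(H^{2-\delta})$ points $v\in V$ with $N(v)\leq H^d$ and $|v|>H^{1+\delta}$.

\textup{(b)} A smooth surface of degree $d\geq3$ in $\PP^3$ over $\Q$ contains $O_d(1)$ lines. It has $O_{d,\varepsilon}(B^{52/27+\varepsilon})$ rational points of height at most $B$ outside these lines. The constants do not depend on the surface.
\end{lem}

Part (b) is in \cite{HB}, where the exponent is $4/3+16/(9d)\leq52/27$. Part (a) comes from the proof of \cite[Theorem 8]{HB}. It is stated in \cite[Section 2]{SX} with the bound $O(H\log H+H^{2-(d-2)\delta})$.

Let $F$ be one of our forms, and let $\varrho(q)$ be its number of zeros on $\PP^1(\Z/q\Z)$. This function is multiplicative and bounded on prime powers. If $p$ does not divide the discriminant, then $\varrho(p^k)=\varrho(p)\leq d$. By the prime ideal theorem,
\begin{equation}\label{mertens}
 \sum_{p\leq z}\frac{\varrho(p)\log p}{p}=\log z+O(1).
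\end{equation}

\begin{lem}\label{LElattice}
The primitive vectors $v$ with $q\mid F(v)$ lie in $\varrho(q)$ sublattices of $\Z^2$ of index $q$, on each of which $F\equiv0\pmod q$. The number of such $v$ with $|v|\leq Y$ is $\ll\varrho(q)(1+Y^2/q)\ll_\varepsilon q^\varepsilon(1+Y^2/q)$.
\end{lem}

\begin{proof}
To a zero $\xi$ we attach the lattice of vectors congruent to a multiple of $\xi$. Two non-parallel vectors in it have determinant at least $q$ in absolute value. If both have norm at most $Y$, the angle between them is therefore $\gg q/Y^2$.
\end{proof}

The last result is Bagchi's form of Pechersky's theorem \cite{Pech}; see \cite[Chapter 5]{Steuding}.

\begin{lem}\label{LEPech}
Let $(x_j)$ be a sequence in a complex Hilbert space. Assume that $\sum\|x_j\|^2<\infty$ and that $\sum|\langle x_j,\phi\rangle|=\infty$ for every $\phi\neq0$. Then the convergent sums $\sum c_jx_j$ with $|c_j|=1$ are dense.
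\end{lem}

\subsection{Symmetries}

Let $G_l\subset\PGL_2(\Q)$ consist of the classes of the matrices $M$ for which $F_l\circ M$ is proportional to $F_l$. This group is finite, since it permutes the roots of $F_l$ faithfully. It acts on $V_l$. We represent its elements by primitive integral matrices, and let $S$ be the finite set of primes dividing one of their determinants, for some $l$. For $a\in V_l$ and $M\in G_l$, the ratio $N(Ma)/N(a)$ involves only primes of $S$; see \eqref{ratio} below. Define
\begin{equation}\label{Pdef}
 P_a(s,X)=\sum_{M\in G_l}X\!\left(\frac{N(Ma)}{N(a)}\right)\left(\frac{N(Ma)}{N(a)}\right)^{-s}.
\end{equation}

\section{Sketch of the proof of Theorem \ref{TH1} -- A form without symmetries}

Suppose that $r=1$ and that $G_1$ is trivial. By Bagchi's method it is enough to show that the random series $Y=Y_1$ can be moved by an arbitrary function $h$, up to a small error, without leaving its support.

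We select \emph{control points} $v_j$ such that each value $N_j=N(v_j)$ has a prime factor $p_j$ dividing no other $N_i$. There are about $y^2$ points of size $y$, and we can make $y^{2-3\kappa}$ of them control points, for any $\kappa>0$. This is enough for Lemma \ref{LEPech}. It gives a finite set $J$ of arbitrarily large indices, and unimodular $c_j$, with
\[
 \sum_{j\in J}c_jN_j^{-s}\approx h(s).
\]
We then alter a random $X$ at the primes $p_j$ so that $X(N_j)=c_j$.

The difficulty is that every other term divisible by some $p_j$ is altered too, and these terms are no longer orthogonal. Terms whose values lie in one coset of the group $\Gamma$ generated by the $N_j$ are now locked together. Moreover $\sum_{j\in J}N_j^{-\sigma_1}$ is in general very large. If products of the $N_j$ were often values of $F$, as happens for an Euler product, they would swamp $h$.

We show that a coset of $\Gamma$ contains only $O(H^{2-\delta})$ of the roughly $H^2$ values of size $H^d$, apart from the $N_j$ themselves. Write a value in the coset as $\beta\prod N_j^{k_j}$. If there are several substantial factors, we retain only some of them. They give a divisor from a sparse set, and a lattice point count yields a saving. If one factor $N_j$ dominates, then $(v,v_j)$ is a rational point on a surface $F(v)=\beta'F(v_j)$, and Heath-Brown's theorem applies.

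When $F$ has symmetries, this surface may contain further rational lines. The terms on them cannot be neglected, and they multiply $N_j^{-s}$ by one of the Dirichlet polynomials \eqref{Pdef}. We must then show that these polynomials have no common zero.\footnote{Dirichlet polynomial factors are what leads to a restriction on the height of $K$ in Kaczorowski's theorem \cite{Kac} on series with periodic coefficients.}

\section{The proof of Theorems \ref{TH1} and \ref{TH2} -- The general case}

The theorems follow from two lemmas, which are proved in Sections \ref{secfund} and \ref{secmean}.

\begin{lem}[Fundamental lemma]\label{LEfund}
For all $f_1,\dots,f_r\in\cH$ and $\varepsilon>0$,
\[
 \Prob\bigl(\max_l\|Z_l(\cdot,X)-f_l\|<\varepsilon\bigr)>0.
\]
\end{lem}

\begin{lem}\label{LEmean}
Let $Z_{F}^{[x]}(s)=\sum_{n\leq x}r_F(n)n^{-s}$. For $F=F_1,\dots,F_r$ we have
\[
 \lim_{x\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\bigl\|Z_F(\cdot+it)-Z_F^{[x]}(\cdot+it)\bigr\|^2\,dt=0.
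\]
\end{lem}

\begin{proof}[Proof of Theorems \ref{TH1} and \ref{TH2}]
Choose $U$ containing all the $K_l$. By Mergelyan's theorem we may assume that the $f_l$ are polynomials. Let $t$ be uniform in $[0,T]$.

For fixed $x$, the Kronecker--Weyl theorem shows that $(Z^{[x]}_{F_l}(\cdot+it))_l$ converges in law in $\cH^r$, as $T\to\infty$, to the vector of partial sums over $n\leq x$ of the $Z_l(\cdot,X)$. By \eqref{l2}, Lemma \ref{LEmean} and \cite[Theorem 3.2]{Bill}, the vector $(Z_{F_l}(\cdot+it))_l$ converges in law to $(Z_l(\cdot,X))_l$. By Lemma \ref{LEfund}, every open ball around $(f_l)_l$ has positive limiting probability. It is therefore visited for a set of $t$ of positive lower density. Since the norm of $\cH$ controls the maximum on $K_l$, the theorems follow.
\end{proof}

\section{Control points}

\begin{lem}\label{LEcontrol}
Let $0<\kappa<1/4$ and let $\cA\subset V$ be finite and non-empty. There are sequences of points $v_j\in V$, types $a_j\in\cA$, scales $y_j\in\{e^{k/d}:k\in\Z,\ k\geq 2d\}$ and primes $p_j\notin S$ with the following properties, where $N_j=N(v_j)$.
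\begin{enumerate}
\item[\textup{(i)}] $y_j^d\leq N_j\leq3y_j^d$ and $|v_j|\ll y_j$.
\item[\textup{(ii)}] $p_j>2y_j$ and $p_j\mid N_j$, while $p_j\nmid N_i$ for $i\neq j$.
\item[\textup{(iii)}] The $y_j^{\eta^2}$-smooth part of $N_j$ is at most $y_j^\eta$.
\item[\textup{(iv)}] $v_j$ and $a_j$ lie in the same $V_l$, the stabilizer of $v_j$ in $G_l$ is trivial, and $P_{v_j}=P_{a_j}$.
\item[\textup{(v)}] Let $a\in\cA$, let $k$ be a large integer, and let $I$ be one of the $k^3$ equal subintervals of $[k,k+1]$. There are at least $e^{(2-3\kappa)k/d}$ indices $j$ with $a_j=a$ and $\log N_j\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the primes that are below $100$, lie in $S$, or divide a discriminant. Let $q_0$ be a high power of their product. If $a\in\cA\cap V_l$ and $v\equiv a\pmod{q_0}$ is primitive, then $F_l(v)$ and $F_l(a)$ have the same valuation at every $p\mid q_0$. The same holds for the vectors $Mv$ and $Ma$ with $M\in G_l$. Hence $P_v=P_a$.

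We go through the triples $(k,I,a)$ in order of increasing $k\geq k_0$, with $k_0$ large. Put
\[
 y=e^{k/d},\qquad Q=y^{2-\kappa}.
\]
For each triple we choose $\lceil y^{2-3\kappa}\rceil$ points, one at a time, with scale $y$ and with $p_j>Q$. At any moment the number of earlier points is $O(k^3y^{2-3\kappa})$. If $k_0$ is large, then also
\begin{equation}\label{recip}
 \sum_i\frac1{p_i}\leq C\sum_{k\geq k_0}k^3e^{-2\kappa k/d}\leq\frac1{100d}.
\end{equation}
It remains to show that one more point can always be chosen.

Let $F$ be the form to which $a$ belongs. Fix $w_0\in\R^2$ with $|F(w_0)|=1$, and let $u$ be the midpoint of $I$. Consider the square with centre $e^{u/d}w_0$ and side $yk^{-4}$. On it $\log|F|=u+O(k^{-4})$, which lies in $I$. We call the primitive vectors $v\equiv a\pmod{q_0}$ in this square \emph{candidates}, and put $B=y^2k^{-8}q_0^{-2}$. An imprimitive vector in this residue class and square is divisible by a prime $100<p\ll y$. So the number of candidates is at least
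\[
 B-O(y)-\sum_{100<p\ll y}\bigl(\sqrt B/p+1\bigr)^2\geq(0.99-o(1))B.
\]
All candidates satisfy (i). They also satisfy (iv), since only finitely many points have a non-trivial stabilizer.

We need a level of distribution, which we obtain by the shortest vector argument of Daniel \cite{Daniel}. Let $q\leq Q$ be a prime power coprime to $q_0$. Let $\Lambda$ be one of the lattices of Lemma \ref{LElattice}, and let $w$ be a shortest non-zero vector of $\Lambda$, so that $|w|\ll\sqrt Q$. Then $\Lambda$ contains at most $B/q+O(1+y/|w|)$ candidates. Since $q\mid F(w)\neq0$, each $w$ occurs for $O(\log y)$ pairs $(q,\Lambda)$. Hence
\begin{equation}\label{level}
\begin{gathered}
 \#\{\text{candidates }v:q\mid F(v)\}\leq\frac{\varrho(q)}qB+E_q,\\
 \sum_qE_q\ll Q+y\sqrt Q\log y\ll y^{2-\kappa/3}.
\end{gathered}
\end{equation}

We now discard three sets of candidates.

\emph{First set.} We discard $v$ if $p^m\mid F(v)$ for some $p\nmid q_0$ with $p\leq Q<p^m$. For $p\leq\sqrt Q$ we apply Lemma \ref{LElattice} with the least such $m$, and for larger $p$ with $m=2$. The number discarded is
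\[
 \ll\sqrt Q\,y^\kappa+\sum_{\sqrt Q<p\leq Q}(1+y^2/p^2)=o(B).
\]

\emph{Second set.} Let $2\leq z\leq Q$. By \eqref{mertens} and \eqref{level}, the logarithms of the $z$-smooth parts of $N(v)$, summed over the remaining candidates, total at most $B(\log z+O(1))$. Taking $z=Q$, we see that at most $2B/3$ of them have no prime factor above $Q$; here we use $d\geq3$. Taking $z=y^{\eta^2}$, we see that at most $(\eta+o(1))B$ of them violate (iii). We discard both groups.

\emph{Third set.} We discard $v$ if $N(v)$ is divisible by an earlier $p_i\leq Q$. By \eqref{recip} and \eqref{level} this removes at most $(0.01+o(1))B$ candidates. We also discard $v$ if $N(v)$ has a prime factor $p>Q$ in common with an earlier $N_i$. There are $O(k^3y^{2-3\kappa})$ such primes, and by Lemma \ref{LElattice} each removes $O(y^\kappa)$ candidates. This is $o(B)$ in total.

Since $2/3+\eta+0.01<0.99$, some candidate remains. We take it as $v_j$, and let $p_j$ be a prime factor of $N_j$ above $Q$. Then (ii) continues to hold.
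\end{proof}

\section{Other lemmas}

\begin{lem}\label{LEdense}
In Lemma \ref{LEcontrol} assume that $d\sigma_2<2-4\kappa$. Let $a\in\cA$, $h\in\cH$ and $\varepsilon,x>0$. There is a finite set $J_a$ of indices with $a_j=a$ and $p_j>x$, and there are numbers $|c_j|=1$, such that
\[
 \Bigl\|\sum_{j\in J_a}c_jN_j^{-s}-h\Bigr\|<\varepsilon.
\]
\end{lem}

\begin{proof}
We verify the hypotheses of Lemma \ref{LEPech} in the manner of Bagchi. The condition $p_j>x$ removes only finitely many indices, and $\sum\|N_j^{-s}\|^2<\infty$ by \eqref{l2}.

Let $\phi\neq0$ and put $\Phi(z)=\langle e^{-sz},\phi\rangle$. This is an entire function of exponential type. It is not identically zero, because the polynomials are dense. Let $\lambda=\sigma_2+\kappa/d<1$. We claim that $|\Phi(u)|\geq e^{-\lambda u}$ for arbitrarily large real $u$. If not, then $e^{(\lambda+\sigma_2)u/2}\Phi(u)$ decays exponentially in both directions on $\R$. Its Fourier transform is then analytic, and has compact support by the Paley--Wiener theorem. This forces $\Phi=0$.

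Take such a $u$ and let $k=\lfloor u\rfloor$. On $[k,k+1]$ a Taylor polynomial of degree $O(k)$ approximates $\Phi$ within $e^{-2k}$. By Markov's inequality, the modulus of this polynomial is at least half of its maximum on a subinterval of length $\gg k^{-2}$. Hence $|\Phi|\gg e^{-\lambda k}$ on one of the intervals $I$ in (v). The indices belonging to $I$ contribute $\gg e^{(2-4\kappa-d\sigma_2)k/d}$ to $\sum_{a_j=a}|\Phi(\log N_j)|$. So this series diverges.
\end{proof}

\begin{lem}\label{LEzero}
Let $1\leq l\leq r$, $X\in\Omega$ and $1.9\leq d\Re(s)\leq2$. Then $P_a(s,X)\neq0$ for some $a\in V_l$.
\end{lem}

\begin{proof}
Write $G=G_l$, and let $|\cdot|_p$ also denote the maximum norm on $\Q_p^2$. For $M\in G$ put
\[
 \nu_{M,p}(v)=\frac{|Mv|_p}{|\det M|_p^{1/2}},\qquad \nu_p=\max_{M\in G}\nu_{M,p},\qquad \varphi_p(v)=\frac{|v|_p}{\nu_p(v)}.
\]
Then $\varphi_p$ is a locally constant function on $\PP^1(\Q_p)$. We have $\nu_p(Mv)=|\det M|_p^{1/2}\nu_p(v)$, so $\varphi_p(Mv)=\nu_{M,p}(v)/\nu_p(v)$.

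A comparison of discriminants shows that $|F_l(Mv)|=|\det M|^{d/2}|F_l(v)|$. Dividing the vector $Ma$ by its content and using the product formula, we get
\begin{equation}\label{ratio}
 \frac{N(Ma)}{N(a)}=\prod_{p\in S}\left(\frac{\varphi_p(Ma)}{\varphi_p(a)}\right)^d.
\end{equation}
The factor at $p$ is a rational power of $p$. It is an integral power, because the product is rational.

Write $X(p)=p^{i\theta_p}$ with $\theta_p$ real, and let $z_p=d(s-i\theta_p)$. Suppose that $P_a(s,X)=0$ for all $a$. Since $\PP^1(\Q)$ is dense in $\prod_{p\in S}\PP^1(\Q_p)$, it follows that
\begin{equation}\label{vanish}
 \sum_{M\in G}\prod_{p\in S}\varphi_p(Mv_p)^{-z_p}=0\qquad\text{for all }(v_p)\in\prod_{p\in S}\PP^1(\Q_p).
\end{equation}
Let $m_p$ be the $\GL_2(\Z_p)$-invariant probability measure on $\PP^1(\Q_p)$. The Jacobian of $M$ with respect to $m_p$ is
\[
 |\det M|_p\,|v|_p^2/|Mv|_p^2=\varphi_p(v)^2/\varphi_p(Mv)^2.
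\]
So the measure $\varphi_p^2\,m_p$ is $G$-invariant. We integrate \eqref{vanish} against the product of these measures. All $M$ give the same value, and therefore
\[
 I_p=\int\varphi_p^{2-z_p}\,dm_p=0\qquad\text{for some }p\in S.
\]

We show that this is impossible. Choose a primitive $e_2\in\Z_p^2$ minimizing $\nu_p$, and complete it to a basis $e_1,e_2$ of $\Z_p^2$. The ultrametric inequality and the minimality give
\[
 \nu_p(xe_1+ye_2)=\alpha\max(|x|_p,\epsilon|y|_p),\qquad \alpha>0,\quad0<\epsilon\leq1.
\]
On primitive vectors, then, $1/\varphi_p=\alpha\max(|x|_p,\epsilon)$. If $\epsilon=1$, this is constant and $I_p\neq0$. Otherwise choose $n\geq1$ with $p^{-n}\leq\epsilon<p^{1-n}$. For $k\geq1$ the set $|x|_p\leq p^{-k}$ has measure $p^{1-k}/(p+1)$. Hence
\[
 (p+1)\alpha^{2-z_p}I_p=p+(p-1)\sum_{k=1}^{n-1}p^{k(1-z_p)}+p^{1-n}\epsilon^{z_p-2}.
\]
Let $w=|p^{1-z_p}|\leq p^{-0.9}$. Since $\Re(z_p)\leq2$, the last term has modulus at most $pw^n$. So the terms after the first have total modulus at most $(p-1)w/(1-w)+w$. For $p=2$ we have $w<0.54$, and this is less than $1.72$. For $p\geq3$ we have $w<0.4$, and it is less than $\frac23(p-1)+0.4$. In both cases it is less than $p$, so $I_p\neq0$.
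\end{proof}

\section{Values of a form in a multiplicative coset}

For $v\in V_l$ we call $G_lv$ the \emph{orbit} of $v$.

\begin{lem}\label{LEcoset}
Take the points of Lemma \ref{LEcontrol}. Let $J$ be a finite set of indices, and let $\Gamma\subset\Q_{>0}$ be the group generated by the $N_j$ with $j\in J$. Consider the points $v\in V$ with $H^d/2<N(v)\leq H^d$ that do not lie in the orbit of any $v_j$ with $j\in J$. The number of them for which $N(v)$ lies in a given coset of $\Gamma$ is $O(H^{2-\delta})$, uniformly in $J$ and in the coset.
\end{lem}

\begin{proof}
We may assume that $H$ is large and that the coset contains at least one such value. All indices below belong to $J$.

\medskip\noindent\emph{Step 1: Two exceptional sets.}
By Lemma \ref{LEHB}(a) we may assume that $|v|\leq H^{1+\delta}$. Lemma \ref{LElattice} with $q=N(v)$ then shows that each value comes from $O(H^\eta)$ points.

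Let $L=3(\log H)^{dA}$. If the $L$-smooth part of $N(v)$ exceeds $H^\eta$, then $N(v)$ has an $L$-smooth divisor $q\in(H^\eta,LH^\eta]$. For fixed $\alpha>1$, the number of $(\log x)^\alpha$-smooth integers up to $x$ is $x^{1-1/\alpha+o(1)}$; see \cite{HT}. So there are at most $H^{\eta-4\delta+o(1)}$ such $q$. By Lemma \ref{LElattice} each accounts for at most $H^{2+2\delta-\eta+o(1)}$ points. The total, $H^{2-2\delta+o(1)}$, is acceptable. We may therefore assume that the $L$-smooth part of $N(v)$ is at most $H^\eta$.

\medskip\noindent\emph{Step 2: A factorization.}
Let $e_j=\ord_{p_j}N_j$. By (ii) the coset has a unique element $\beta$ with $0\leq\ord_{p_j}\beta<e_j$ for all $j$. Then
\begin{equation}\label{rep}
 N(v)=\beta\prod_jN_j^{k_j},\qquad k_j=\lfloor\ord_{p_j}N(v)/e_j\rfloor\geq0.
\end{equation}
Let $b$ be the denominator of $\beta$. No $p_j$ divides $b$. Also $b$ divides $\prod N_j^{k_j}$, which is at most $(\prod p_j^{k_j})^d\leq H^{d^2}$. So $b$ has $O(\log H)$ prime factors.

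Write $N_j=b_jD_j$, where every prime factor of $b_j$ divides $b$ and $D_j$ is coprime to $b$. These numbers depend on the coset but not on $v$. We have $D_j\geq p_j>y_j$, and by \eqref{rep}
\begin{equation}\label{divides}
 \prod_jD_j^{k_j}\ \Big|\ N(v).
\end{equation}

We call $j$ \emph{small} if $y_j\leq(\log H)^A$, and \emph{large} otherwise. For small $j$ we have $p_j\leq L$. So by Step 1 the product of $p_j^{k_j}$ over small $j$ is at most $H^\eta$. Thus there are at most $H^\eta$ possibilities for the exponents at the small indices.

\medskip\noindent\emph{Step 3: The numbers $D_j$ are sparse.}
Consider the large indices of a given scale $y$. By (i) and (iii), $b_j$ is the product of an integer at most $y^\eta$ and at most $2d/\eta^2$ prime factors of $b$. The number of possible values of $b_j$ is therefore
\[
 \ll y^\eta(\log H)^{2d/\eta^2}\leq y^{2\eta}.
\]
By Lemma \ref{LElattice}, each value occurs for $O(y^\eta(1+y^2/b_j))$ indices. Since $y^d\leq b_jD_j$ and $d\geq3$, we have $y^2/b_j\leq D_j^{2/d}b_j^{-1/3}$. Summing over the scales $y\leq D$, we get
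\begin{equation}\label{sparse1}
 \#\{j\text{ large}:D_j\leq D,\ b_j\geq B\}\ll D^{3\eta}\bigl(1+D^{2/d}B^{-1/3}\bigr)\qquad(B,D\geq1).
\end{equation}
Put $\theta=2/d+4\eta<3/4$. Then \eqref{sparse1} gives $\sum_{j\text{ large}}D_j^{-\theta}\ll1$. By Rankin's trick,
\begin{equation}\label{sparse2}
 \#\Bigl\{(m_j)_{j\text{ large}}:m_j\in\Z_{\geq0},\ \prod D_j^{m_j}\leq D\Bigr\}\leq D^\theta\prod_{j\text{ large}}(1-D_j^{-\theta})^{-1}\ll D^\theta.
\end{equation}

\medskip\noindent\emph{Step 4: The count.}
Let $\gamma=1/30$. For a given $v$, list the numbers $D_j$ with $j$ large, each repeated $k_j$ times.

\smallskip
\emph{Case 1: some sublist has product $q\in[H^\gamma,H^{d-\gamma}]$.} By \eqref{divides}, \eqref{sparse2} and Lemma \ref{LElattice}, the number of such $v$ is
\[
 \ll H^\eta\sum_q\Bigl(1+\frac{H^{2+2\delta}}q\Bigr)\ll H^\eta\bigl(H^{\theta(d-\gamma)}+H^{2+2\delta-\gamma/4}\bigr).
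\]
This is $O(H^{2-\delta})$, because $\eta+\theta(d-\gamma)\leq2+\frac1{200d}-\frac1{15d}$ and $\eta+3\delta<\gamma/4$.

\smallskip
Suppose from now on that we are not in Case 1. Then every entry of the list is below $H^\gamma$ or above $H^{d-\gamma}$. The entries below $H^\gamma$ have product below $H^\gamma$, since otherwise a partial product would lie in $[H^\gamma,H^{2\gamma}]$. By \eqref{divides}, at most one entry exceeds $H^{d-\gamma}$. Apart from that entry, the factors in \eqref{rep} can be chosen in $O(H^{\eta+\gamma})$ ways, by Step 2 and \eqref{sparse2}.

\smallskip
\emph{Case 2: no entry exceeds $H^{d-\gamma}$.} There are $O(H^{\eta+\gamma})$ values $N(v)$, and hence $O(H^{2\eta+\gamma})$ points.

\smallskip
\emph{Case 3: there is an entry $D_j>H^{d-\gamma}$, and $b_j\geq H^\gamma$.} Suppose that $D/2<D_j\leq D$. By \eqref{sparse1} there are $O(D^\theta H^{-\gamma/3})$ choices of $j$. By \eqref{divides}, \eqref{sparse2} and Step 2 there are $O(H^\eta(H^d/D)^\theta)$ choices of the other factors. Summing over dyadic $D$, we find $O(H^{d\theta+3\eta-\gamma/3})$ points. The exponent is at most $2+\frac1{200d}-\frac1{90}<2-\delta$.

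\smallskip
\emph{Case 4: there is an entry $D_j>H^{d-\gamma}$, and $b_j<H^\gamma$.} Now $N_j\leq H^{d+\gamma}$, so both $|v|$ and $|v_j|$ are $O(H^{1+\gamma/3})$. The number $\beta'=N(v)/N_j$ takes $O(H^{\eta+\gamma})$ values. If $v\in V_l$ and $v_j\in V_m$, then $(v,v_j)$ is a rational point on one of the two surfaces
\[
 F_l(x_1,x_2)=\pm\beta'F_m(x_3,x_4),
\]
and this point determines $v$. The surfaces are smooth, since both forms have non-zero discriminant.

Suppose that the point lies on a line of the surface that is defined over $\Q$. Neither form has a non-trivial rational zero. So on the corresponding plane in $\Q^4$, the vector $(x_1,x_2)$ vanishes exactly when $(x_3,x_4)$ does. The plane is thus the graph of some $M\in\GL_2(\Q)$, and $F_l\circ M=\pm\beta'F_m$. As no two of the forms are similar, we get $l=m$, $M\in G_l$ and $v=Mv_j$. Such points were excluded.

Each of the other $O(1)$ lines contains at most one rational point. By Lemma \ref{LEHB}(b), the number of points in Case 4 is therefore
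\[
 \ll H^{\eta+\gamma}H^{(1+\gamma/3)(52/27+\eta)}\ll H^{1.99}.\qedhere
\]
\end{proof}

\section{A proof of the fundamental lemma, Lemma \ref{LEfund}}\label{secfund}

\noindent\textbf{Choice of the targets.}
Take any point $(X_0,g_1,\dots,g_r)$ in the support of the law of $(X,Y_1,\dots,Y_r)$ on $\Omega\times\cH^r$. Put
\[
 h_l=f_l/E(\cdot,X_0)-g_l.
\]
By \eqref{factor} and the continuity of $E$, it is enough to prove that
\begin{equation}\label{goal}
 \Prob\bigl(X\in\cN,\ \max_l\|Y_l(\cdot,X)-g_l-h_l\|<5\varepsilon\bigr)>0
\end{equation}
for every $\varepsilon>0$ and every neighbourhood $\cN$ of $X_0$.

By Lemma \ref{LEzero} and compactness, there is a finite set $\cA_l\subset V_l$ such that the functions $P_a(\cdot,X_0)$, $a\in\cA_l$, have no common zero in an open rectangle containing $\overline U$. They then generate the unit ideal in the ring of analytic functions on that rectangle \cite[Theorem 15.15]{Rudin}. So there are $h_a\in\cH$ with $\sum_{a\in\cA_l}P_a(\cdot,X_0)h_a=h_l$. After shrinking $\cN$, we may assume that it is defined by conditions at finitely many primes and that
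\begin{equation}\label{bezout}
 \Bigl\|\sum_{a\in\cA_l}P_a(\cdot,X)h_a-h_l\Bigr\|<\varepsilon\qquad(X\in\cN,\ 1\leq l\leq r).
\end{equation}
By the choice of $X_0$ and the $g_l$, the event
\begin{equation}\label{event}
 X\in\cN,\qquad\max_l\|Y_l(\cdot,X)-g_l\|<\varepsilon
\end{equation}
has some probability $\pi_0>0$.

\medskip\noindent\textbf{Choice of the phases.}
Apply Lemma \ref{LEcontrol} with $\cA=\bigcup_l\cA_l$, and with $\kappa$ so small that $d\sigma_2<2-4\kappa$. Let $x$ be a parameter larger than all the primes that define $\cN$. The $P_a$ are bounded on $U\times\Omega$. Hence Lemma \ref{LEdense} gives finite sets $J_a$ of indices with $p_j>x$, and unimodular $c_j$, such that
\begin{equation}\label{phases}
 \Bigl\|\sum_{a\in\cA_l}P_a(\cdot,X)\Bigl(\sum_{j\in J_a}c_jN_j^{-s}-h_a\Bigr)\Bigr\|<\varepsilon\qquad(X\in\Omega,\ 1\leq l\leq r).
\end{equation}
Let $J=\bigcup_aJ_a$, and let $\Gamma$ be the group generated by the $N_j$, $j\in J$. The vectors $c=(c_j)_{j\in J}$ that satisfy \eqref{phases} form a non-empty open subset of a torus. From now on $c$ is random, uniform in this set and independent of $X$.

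\medskip\noindent\textbf{A second character.}
Put $X'(p)=X(p)$ unless $p=p_j$ for some $j\in J$. For $j\in J$, with $e_j=\ord_{p_j}N_j$, choose $X'(p_j)$ uniformly and independently among the $e_j$ solutions of
\[
 X'(p_j)^{e_j}=c_j\,\overline{X(N_j/p_j^{e_j})}.
\]
By (ii) we have $X'(N_j)=c_j$ for all $j\in J$. Given $c$, the character $X'$ is uniformly distributed on the coset of the annihilator of $\Gamma$ that these equations define. In particular
\begin{equation}\label{orth}
 \E\,X'(n)\overline{X'(n')}=0\qquad\text{unless }n/n'\in\Gamma.
\end{equation}
If $c$ were uniform on the whole torus, then $X'$ would have Haar distribution. So the law of $X'$ is Haar measure conditioned on an event of positive probability. It follows that the series $Y_l(\cdot,X')$ converge in mean square. It also follows that we need only prove \eqref{goal} with $X'$ in place of $X$.

\medskip\noindent\textbf{Comparison of the two series.}
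Let $W_l$ be the set of $v\in V_l$ for which $N(v)$ is divisible by some $p_j$, $j\in J$. Only the terms with $v\in W_l$ change when $X$ is replaced by $X'$, and they all have $N(v)>x$.

Since $p_j\notin S$, the prime $p_j$ divides the value at every point in the orbit of $v_j$. By (ii) these orbits are distinct. By (iv) the orbit of $v_j$ contributes $c_jN_j^{-s}P_{a_j}(s,X)$ to the series for $X'$. Let $W_l'$ be $W_l$ with the orbits of the $v_j$, $j\in J$, removed. Then
\begin{equation}\label{compare}
 Y_l(s,X')=Y_l(s,X)+\sum_{a\in\cA_l}P_a(s,X)\sum_{j\in J_a}c_jN_j^{-s}+R_l'(s)-R_l(s),
\end{equation}
where
\[
 R_l(s)=\sum_{v\in W_l}X(N(v))N(v)^{-s},\qquad R_l'(s)=\sum_{v\in W_l'}X'(N(v))N(v)^{-s}.
\]
We have $\E\|R_l\|^2\ll\sum_{n>x}r_{F_l}(n)^2n^{-2\sigma_1}$, which tends to zero as $x\to\infty$ by \eqref{l2}.

We split $R_l'$ into blocks $H^d/2<N(v)\leq H^d$, where $H^d$ is a power of two. By \eqref{mahler} a block has $O(H^2)$ terms. By \eqref{orth} and Lemma \ref{LEcoset}, each term is orthogonal to all but $O(H^{2-\delta})$ terms of its block. Minkowski's inequality gives
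\[
 \bigl(\E\|R_l'\|^2\bigr)^{1/2}\ll\sum_{H^d=2^i>x}H^{2-\delta/2-d\sigma_1}.
\]
Since $\sigma_1>\sigma_d$, this also tends to zero. Both bounds are uniform in $J$.

We now take $x$ so large that, with probability greater than $1-\pi_0$, all the $\|R_l\|$ and $\|R_l'\|$ are below $\varepsilon$. With positive probability this occurs together with \eqref{event}. In that case $X'\in\cN$. Moreover \eqref{bezout}, \eqref{event}, \eqref{phases} and \eqref{compare} give $\|Y_l(\cdot,X')-g_l-h_l\|<5\varepsilon$ for all $l$. This proves \eqref{goal}. \qed

\section{A mean square estimate: proof of Lemma \ref{LEmean}}\label{secmean}

Let $\Delta(u)=\sum_{n\leq u}r_F(n)-A_Fu^{2/d}$. By \eqref{mahler} and analytic continuation,
\[
 Z_F(s)-Z_F^{[x]}(s)=\frac{2A_F}{d}\,\frac{x^{2/d-s}}{s-2/d}+\int_{(x,\infty)}u^{-s}\,d\Delta(u)\qquad\Bigl(\Re(s)>\frac1{d-1}\Bigr).
\]
Let $s=\sigma+it$ with $\sigma_1\leq\sigma\leq\sigma_2$. The mean square of the first term over $|t|\leq T$ is $O_x(1/T)$.

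We split the integral into the ranges $(y,2y]$ with $y=2^ix$, $i\geq0$. Let $\mu$ be the measure $u^{-\sigma}d\Delta(u)$ on one such range. Its total variation is $O(y^{2/d-\sigma})$. By partial integration, $\mu(I)\ll y^{1/(d-1)-\sigma}$ for every interval $I$. Gallagher's lemma \cite[Lemma 1]{Gal}, whose proof by Plancherel's theorem applies to any finite measure, gives
\begin{align*}
 \frac1T\int_{-T}^T\Bigl|\int u^{-it}\,d\mu(u)\Bigr|^2dt
 &\ll T\int_0^\infty\bigl|\mu\bigl((w,we^{1/T}]\bigr)\bigr|^2\,\frac{dw}w\\
 &\ll Ty^{1/(d-1)-\sigma}\int_0^\infty|\mu|\bigl((w,we^{1/T}]\bigr)\,\frac{dw}w\\
 &\ll y^{2/d+1/(d-1)-2\sigma}.
\end{align*}
The last exponent is negative and bounded away from zero. We sum over $y$ by Minkowski's inequality and integrate over $U$. This shows that the upper limit in Lemma \ref{LEmean} is $O(x^{2/d+1/(d-1)-2\sigma_1})$. \qed

\section{Questions and possible extensions}

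\subsection{How wide is the true strip?}

Since $r_F(n)\ll_\varepsilon n^\varepsilon$, the random series converges for $\Re(s)>1/d$. It is natural to guess that $Z_F$ continues to the whole strip $1/d<\Re(s)<2/d$, apart from poles, and is universal there. We are far from proving this. Lemma \ref{LEmean} holds for $d\Re(s)>7/4$, so the main loss is in Lemma \ref{LEcoset}. It comes from Step 1, which has to deal with control points whose size is only a power of $\log H$.

\subsection{What about reducible forms?}

The count in Lemma \ref{LEcontrol} needs an irreducible factor of degree at least three. If $F$ is a product of rational linear forms, then its values at points of size $y$ involve only $O(y)$ primes. There are then far too few primes for our construction. This is the situation for $\sum(mn(m+n))^{-s}$, and a different idea is needed there.

\subsection{What about more variables?}

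For a form in $n$ variables of degree greater than $n$, our argument would require about $y^{n-\kappa}$ multiplicatively independent values at points of size $y$. It would also require a substitute for Lemma \ref{LEHB}(b). We do not know how to obtain either in general when $n\geq3$.

\end{document}
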